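\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cY{\mathcal Y}
\newcommand\bF{\mathbb F}
\newcommand\bN{\mathbb N}
\newcommand\bP{\mathbb P}
\newcommand\bR{\mathbb R}
\newcommand\hR{{}^{*}\mathbb R}
\newcommand\fm{\mathfrak m}
\newcommand\leb{\mathbf m}
\newcommand\ve{\varepsilon}
\newcommand\ext{{\textstyle\bigwedge}}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\st{st}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\GL{GL}

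\title[Universal inducing schemes]{Universal inducing schemes for
piecewise affine expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every piecewise affine expanding map has a Gibbs-Markov
inducing scheme whose number of images and exponential tail are controlled
by three numbers only: the dimension, the number of cutting hyperplanes and
the least expansion. No complexity assumption is made. We deduce a
Li-Yorke type bound on the number of ergodic absolutely continuous
invariant measures in every dimension, a bound on the number of slow
resonances, and the rectifiability of all weak limits of such measures.
\end{abstract}
\maketitle

\section{Introduction}

A standard way to study a chaotic system is to induce: one waits until a
small set has grown and become regular, and then starts afresh. By the work
of Young \cite{You98,You99}, the tail of the waiting time governs most
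statistical properties of the system. When there are discontinuities, sets
are cut while they are stretched, and one needs to know that stretching
wins. In dimension two or more this is usually assumed, as a complexity
condition on sets below some scale. This is done in \cite{Che99,BT08}, and
in Eslami's construction of inducing schemes for multi-dimensional
piecewise expanding maps \cite{Esl20}, which is our starting point. The
resulting estimates depend on that scale, hence on the fine geometry of the
individual map.

On the interval there is a classical result of a different kind. Li and
Yorke \cite{LY78} proved that the number of ergodic absolutely continuous
invariant probabilities (acips) is at most the number of cutting points,
wherever these points are. In higher dimensions G\'ora, Boyarsky and Proppe
\cite{GBP91} obtained a bound of this type for Jab\l o\'nski maps, which
have rectangular pieces and act on each coordinate separately; see
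\cite{BG21} for random maps. The other bounds known to us depend on the
constants of a Lasota-Yorke inequality, as in \cite{Sau00}. For piecewise
affine maps, Tsujii \cite{Tsu01}, after generic results of Buzzi
\cite{Buz99}, proved that acips exist and that finitely many are ergodic,
with no complexity assumption; for decay of correlations see \cite{BM02}.
These results also concern one map at a time. There is a real obstruction
to making their estimates uniform. As Keller \cite{Kel82} found, acips of
piecewise affine maps with a fixed number of branches can converge to a
singular measure (see also \cite{EM12} and the recent \cite{BK26}). So
densities obey no uniform bound, and sets need not grow to any definite
size.

In this article we show that inducing schemes are nevertheless uniform.
Fix the dimension $d$, a number $k$ of hyperplanes and a rate $\lambda>1$.
Every piecewise affine map cut by $k$ hyperplanes and expanding by at least
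$\lambda$ has a Gibbs-Markov inducing scheme with at most $N$ images and
tail $C\kappa^t$, where $N$, $C$ and $\kappa$ depend on $(d,k,\lambda)$
alone. Nothing is assumed about angles, sizes of pieces, multiplicities or
upper bounds for the derivative. Three consequences follow. The number of
ergodic acips and their periods are bounded in terms of $(d,k,\lambda)$,
which is a Li-Yorke theorem in every dimension. So is the number of
resonances near the unit circle, which limits metastability. Finally, every
limit of acips is a countable sum of absolutely continuous measures on
polytopes of dimensions $0,\dots,d$, so Keller's phenomenon never produces
a fractal measure.

Several ingredients are borrowed. Stopping a set when it covers a whole
cylinder goes back to Hofbauer's towers \cite{Hof79}, and negative moments
of the size of a set appear in the growth lemmas of \cite{Che99}.
Convexity, and the comparison of volume growth with growth along
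hyperplanes, are used in \cite{Buz97,Tsu01}. The new step is
Proposition~\ref{prop:sections}, a Ruelle type inequality that holds
uniformly over all maps, shapes and scales. We prove it with Loeb measures
\cite{Loe75} and a standard fact on modules over valuation rings
\cite{FS01}. The method has two limitations: it gives no explicit value for
the constants, and it does not treat curved pieces or nonlinear branches,
so it says nothing about billiards.

The exposition runs from the top down. Sections~\ref{sec:pf1}--\ref{sec:pf4}
derive the theorems from one growth lemma. That lemma is proved in
Section~\ref{sec:supp}, using the tools collected in
Section~\ref{sec:tools}.

An informal picture may be useful. Think of a rubber sheet that is
stretched and then passed under a stencil of blades, over and over. An
operator who may reset the blades each time can halve a given scrap for
ever, and so defeat any weak stretching. But here the stencil is chosen
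once. It can be tuned to shred scraps of some extremely small size, and
this is what happens in Keller's examples. It cannot follow a scrap down
through the scales, because the places where blades nearly meet repel
orbits. We therefore never ask that a scrap become large. We only ask that
it lose its original edge, and we show that this happens at a universal
rate.

\section{Setting and assumptions}

Let $\leb$ be Lebesgue measure on $\bR^d$. For a bounded convex set $P$ of
dimension $j$, let $\leb_j(P)$ be its $j$-dimensional volume and $\leb_P$
the uniform probability on $P$. Fix $d,k\in\bN$ and $\lambda>1$. The class
$\cA=\cA(d,k,\lambda)$ consists of the maps $T$ with the following two
properties.

\smallskip\noindent\textbf{(H1) Polyhedral pieces:} There are $k$ affine
hyperplanes in $\bR^d$ and a non-empty collection $\cP$ of bounded
components of their complement such that $T$ maps $X=\bigcup_{O\in\cP}O$
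into $\cl X$.

\smallskip\noindent\textbf{(H2) Affine expanding branches:} On each
$O\in\cP$ we have $Tx=A_Ox+b_O$, where $|A_Ov|\ge\lambda|v|$ for all
$v\in\bR^d$.

\smallskip After rescaling we always assume that $X$ lies in the unit
ball. A constant is called \emph{universal} if it depends only on
$(d,k,\lambda)$. Put $K=2^k$, so that $\#\cP\le K$.

\begin{rem}
Any map that is affine and expanding on each of finitely many bounded
polyhedra, convex or not, belongs to some class $\cA$: extend all facets to
hyperplanes. An eventually expanding map of this kind has an iterate in
such a class.
\end{rem}

Let $\cP^t$ be the collection of non-empty \emph{cylinders}
$O_0\cap T^{-1}O_1\cap\dots\cap T^{-(t-1)}O_{t-1}$ with $O_u\in\cP$. There
are at most $K^t$ of them. Each is an open convex polytope, defined by $kt$
affine inequalities and of diameter at most $2\lambda^{-t}$, on which $T^t$
is affine. The set $X_\infty$ of points whose orbit stays in $X$ has full
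measure in $X$. For $x\in X_\infty$, let $\cP^t(x)$ be the cylinder
containing $x$. For a convex set $P\ni x$ put
\[
 Z_t(P,x)=P\cap\cP^t(x),\qquad P_t(x)=T^tZ_t(P,x),
\]
with $Z_0(P,x)=P_0(x)=P$. If $P\subset\cl X$ is open and convex, we have
the \emph{Markov property}
\begin{equation}\label{eq:markov}
 \text{under $\leb_P$, given $\cP^t(x)$, the point $T^tx$ has law }
 \leb_{P_t(x)}.
\end{equation}
Also $P_{t+u}(x)=Q_u(T^tx)$, where $Q=P_t(x)$.

\section{Statement of the main results}

\begin{thm}\label{thm:GM}
There are universal constants $N$, $C$ and $\kappa\in(0,1)$ with the
following property. For every $T\in\cA$ there are a partition $\cR$ of $X$
(mod $0$) into at most $N$ open convex polytopes, a countable partition
$\cP'$ (mod $0$) into open convex polytopes refining $\cR$ and $\cP$, and a
function $\tau:X\to\bN$ constant on elements of $\cP'$, such that
\begin{enumerate}[label=(\alph*)]
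\item $G=T^\tau$ maps each element of $\cP'$ affinely onto an element of
$\cR$;
\item $\leb(\tau>t)\le C\kappa^t\,\leb(X)$ for all $t\ge0$;
\item $\nu(\tau>t)\le C\kappa^t$ for all $t\ge0$ and every acip $\nu$ of
$G$.
\end{enumerate}
\end{thm}

Item (c) does not follow from (b), since $\nu$ may live on a set of
arbitrarily small volume.

\begin{thm}\label{thm:LY}
There is a universal constant $N$ such that for every $T\in\cA$,
\begin{enumerate}[label=(\alph*)]
\item $T$ has at least one and at most $N$ ergodic acips, and their basins
cover $X$ (mod $0$);
\item each ergodic acip is, for some $p\le N$, the average of $p$
probabilities that are invariant and mixing for $T^p$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:full}
Every ergodic acip of $T\in\cA$ is generated by a full-branched, piecewise
affine induced map on an element of $\cR$, with exponential tails. Here the
constants in the tail estimate may depend on $T$.
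\end{cor}

There is no universal spectral gap, because two invariant regions can be
joined through an arbitrarily small hole \cite{GHW11}. The next theorem
says that only boundedly many slow modes can ever be present.

\begin{thm}\label{thm:res}
There are universal constants $N$ and $\rho>1$ with the following property.
For every $T\in\cA$ there is a non-zero polynomial $D_T$ of degree at most
$N$ such that, for all Lipschitz $\varphi$ and bounded measurable $\psi$,
the function
\[
 z\longmapsto D_T(z)\sum_{t\ge0}z^t\int_X\varphi\cdot\psi\circ T^t\,d\leb
\]
extends holomorphically from the unit disc to $\{|z|<\rho\}$.
\end{thm}

The last theorem describes what can happen when statistical stability
fails. It also shows that absolute continuity can be lost only if some
cylinder of a universal length collapses.

\begin{thm}\label{thm:lim}
\begin{enumerate}[label=(\alph*)]
\item Let $T_i\in\cA$, let $\mu_i$ be an acip of $T_i$, and suppose that
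$\mu_i\to\mu$ weakly. Then $\mu$ is a countable convex combination of
probabilities, each of which is absolutely continuous with respect to
$\leb_j$ on a convex polytope of some dimension $j\in\{0,\dots,d\}$.
\item There are universal constants $n$, $C$ and $p>1$ such that the
density $h$ of any acip of any $T\in\cA$ satisfies
$\int h^p\,d\leb\le C\delta^{1-p}$, where
$\delta=\min_{O\in\cP^n}\leb(T^nO)$.
\end{enumerate}
\end{thm}

\begin{rem}
The bound in Theorem~\ref{thm:LY}(a) must depend on $\lambda$ when
$d\ge2$. A tent map with slope close to $1$ has an acip of large period
$2^q$, and the product of two copies has $2^q$ ergodic acips. No such bound
holds for piecewise $C^r$ maps, which may have infinitely many ergodic
acips \cite{Buz01}. Products of the examples in \cite{EM12} show that every
dimension $j$ occurs in Theorem~\ref{thm:lim}(a).
\end{rem}

\section{Proof of Theorem~\ref{thm:GM}}\label{sec:pf1}

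The universal constants $n\in\bN$ and $s\in(0,1/2]$ come from the Growth
Lemma (Lemma~\ref{lem:growth}) and are fixed from now on. Put
$\theta=2^{-1/n}$. In this section $C$ denotes various universal constants.

\begin{proof}[Proof of Theorem~\ref{thm:GM}]
We proceed in five steps.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \emph{The images.} Let $\cY=\{T^nO:O\in\cP^n\}$. This is a collection
of at most $K^n$ open convex polytopes with at most $kn$ facets each. Add
the hyperplanes of all these facets to the $k$ hyperplanes of (H1), and let
$\cR$ consist of those components of the complement that lie in $X$. Then
$\cR$ refines $\cP$, every $Y\in\cY$ is a union of elements of $\cR$ (mod
$0$), and $\#\cR\le N:=2^{k+knK^n}$.

\item \emph{The stopping rule.} Let $P\subset\cl X$ be open and convex. For
$x\in P\cap X_\infty$ put $\tau_P(x)=(l+1)n$, where $l\ge0$ is the least
integer with
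\[
 \cP^n(T^{ln}x)\subset P_{ln}(x),
\]
and put $\tau_P(x)=\infty$ if there is none. If $\tau_P(x)=t$, then
$P_t(x)\in\cY$. Both $\{\tau_P=t\}$ and $\{\tau_P>t\}$ are unions of sets
$Z_t(P,x)$ (mod $0$).

\item \emph{Two estimates.} By \eqref{eq:markov}, \eqref{eq:growth1} and
induction on $l$,
\begin{equation}\label{eq:super}
 \int_{\{\tau_P>ln\}}\Big(\frac{\leb(P)}{\leb(P_{ln}(x))}\Big)^s
 d\leb_P(x)\le2^{-l}.
\end{equation}
Since $\leb(P_{ln}(x))\le\leb(X)$, it follows that
\begin{equation}\label{eq:tailP}
 \leb_P(\tau_P>t)\le2\theta^t\big(\leb(X)/\leb(P)\big)^s.
\end{equation}
For $R\in\cR$ put $q_t(P,R)=\leb_P(\tau_P=t,\ T^tx\in R)$. On
$\{\tau_P=t\}$, the probability that $T^tx\in R$ given $\cP^t(x)$ is either
$0$ or $\leb(R)/\leb(P_t(x))\le1$. In both cases it is at most
$(\leb(R)/\leb(P_t(x)))^s$. Apply \eqref{eq:super} up to time $t-n$, and
\eqref{eq:growth2} to the last $n$ steps. This gives
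\begin{equation}\label{eq:kernel}
 q_t(P,R)\le C\theta^t\big(\leb(R)/\leb(P)\big)^s.
\end{equation}

\item \emph{Proof of (a) and (b).} Put $\tau=\tau_R$ on each $R\in\cR$. Let
$\cP'$ consist of the sets $Z_t(R,x)\cap T^{-t}R'$, where $\tau_R(x)=t$,
$R'\in\cR$ and $R'\subset R_t(x)$. By \eqref{eq:tailP} these sets partition
$X$ (mod $0$), and (a) holds by construction. Moreover,
\[
 \leb(\tau>t)\le2\theta^t\sum_{R\in\cR}\leb(R)^{1-s}\leb(X)^s
 \le2N\theta^t\leb(X).
\]

\item \emph{Proof of (c).} A density that is constant on the cylinders of
$G^l$ is pushed by $G^l$ to a density that is constant on the elements of
$\cR$. As $l$ varies, functions of the first kind are dense in $L^1$, while
those of the second kind form a finite-dimensional space. Since $G_*$ does
not increase $L^1$ distances, every acip of $G$ has the form
$\nu=\sum_R\pi_R\leb_R$. Here $\pi$ is a stationary vector of the
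stochastic matrix $q(R,R')=\sum_tq_t(R,R')$.

Fix $R,R'\in\cR$ and put $L=\log(\leb(R')/\leb(R))$. By \eqref{eq:kernel},
\begin{equation}\label{eq:up}
 \pi_R\sum_{u>t}q_u(R,R')\le C\theta^te^{sL}.
\end{equation}
This suffices if $L\le0$. Suppose $L>0$. The logarithms of the volumes of
the elements of $\cR$ leave a gap of length at least $L/N$ between
$\log\leb(R)$ and $\log\leb(R')$. Let $\cS\subset\cR$ be the set of
elements above this gap, so that $R\notin\cS$ and $R'\in\cS$. By
\eqref{eq:kernel}, each transition out of $\cS$ has probability at most
$Ce^{-sL/N}$. By stationarity the flow into $\cS$ equals the flow out of
$\cS$. Hence
\begin{equation}\label{eq:down}
 \pi_R\,q(R,R')\le Ce^{-sL/N}.
\end{equation}
Take the geometric mean of \eqref{eq:up} and \eqref{eq:down} with weights
$1/(N+1)$ and $N/(N+1)$. The factors involving $L$ cancel, so the left-hand
side of \eqref{eq:up} is at most $C\theta^{t/(N+1)}$. Summing over $R,R'$
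proves (c) with $\kappa=\theta^{1/(N+1)}$.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem~\ref{thm:LY} and Corollary~\ref{cor:full}}

\begin{proof}[Proof of Theorem~\ref{thm:LY}]
Let $\cC\subset\cR$ be a recurrent class of the matrix $q$, and let
$\nu_\cC$ be the acip of $G$ given by its stationary vector. The tower over
$(G,\nu_\cC)$ with height $\tau$ is isomorphic to a stationary Markov
chain. Its states are the pairs $(W,u)$, where $W\in\cP'$ lies in an
element of $\cC$ and $0\le u<\tau(W)$. The chain climbs one level at a
time, and from the top of the column over $W$ it jumps to $(W',0)$, for
$W'\subset GW$, with probability $\leb(W')/\leb(GW)$. This chain is
irreducible and positive recurrent. The map $(x,u)\mapsto T^ux$ therefore
sends its stationary measure to an ergodic acip of $T$, namely
\begin{equation}\label{eq:spread}
 \mu_\cC=\frac1{\int\tau\,d\nu_\cC}\sum_{t\ge0}
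 T^t_*\big(\nu_\cC|_{\{\tau>t\}}\big).
\end{equation}
Lebesgue measure on an element of $\cC$ is absolutely continuous with
respect to $\mu_\cC$. Almost every orbit of $G$ enters a recurrent class,
and $T$ is non-singular. Hence the basins of the measures $\mu_\cC$ cover
$X$ (mod $0$), and every acip of $T$ is a convex combination of these
measures. There are at most $\#\cR$ classes, which proves (a).

Choose $R\in\cC$ with $\nu_\cC(R)\ge1/\#\cR$. By Theorem~\ref{thm:GM}(c),
$\int\tau\,d\nu_\cC$ has a universal bound. So $R\times\{0\}$ has
probability at least $1/N'$ in the tower, with $N'$ a universal integer.
Consequently the chain has a path of some length $1\le t\le N'$ from a
state $(W,0)$ to a state $(W',0)$, with $W,W'\subset R$. The last step of
this path can also lead to $(W,0)$, so there is a loop of length $t$. Thus
the period $p$ of the chain is at most $N'$. The $p$-th power of the chain
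is mixing on each of its $p$ cyclic classes. Projecting to $X$ proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
For $\mu_\cC$, take the first return map of $G$ to an element $R\in\cC$.
Each of its branches is affine and onto $R$, and it generates $\mu_\cC$.
The number of steps of $G$ before the return has exponential tails, since
$q$ is irreducible on the finite set $\cC$. By \eqref{eq:tailP}, each step
has a duration with exponential tails, uniformly given the previous steps.
Hence so does the total return time.
\end{proof}

\section{Proof of Theorem~\ref{thm:res}}

\begin{proof}
For open convex $P\subset\cl X$, $R\in\cR$ and $|z|<1$ put
\begin{gather*}
 c(P;z)=\sum_{t\ge0}z^t\int\psi\circ T^t\,d\leb_P,\qquad
 a(P;z)=\sum_{t\ge0}z^t\int_{\{\tau_P>t\}}\psi\circ T^t\,d\leb_P,\\
 q(P,R;z)=\sum_{t\ge1}z^tq_t(P,R).
\end{gather*}
Given $\tau_P=t$ and $T^tx\in R$, the point $T^tx$ has law $\leb_R$. So
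\begin{equation}\label{eq:renewal}
 c(P;z)=a(P;z)+\sum_{R\in\cR}q(P,R;z)\,c(R;z).
\end{equation}
Let $r=\theta^{-1/2}$ and $\rho=\theta^{-1/4}$. By \eqref{eq:tailP} and
\eqref{eq:kernel}, $a$ and $q$ are holomorphic for $|z|<1/\theta$. For
$|z|\le r$ they satisfy, with $C$ universal,
\[
 |a(P;z)|\le C\|\psi\|_\infty\Big(\frac{\leb(X)}{\leb(P)}\Big)^s,\qquad
 |q(P,R;z)|\le C\Big(\frac{\leb(R)}{\leb(P)}\Big)^s.
\]

Let $\Delta(z)=\det\big(\mathrm{Id}-(q(R,R';z))_{R,R'\in\cR}\big)$.
Conjugation by the diagonal matrix with entries $\leb(R)^s$ turns
$(q(R,R';z))$ into a matrix with entries bounded by $C$. Hence $|\Delta|$
has a universal bound on $\{|z|\le r\}$. Also $\Delta(0)=1$. By Jensen's
formula, the number of zeros of $\Delta$ in $\{|z|<\rho\}$, counted with
multiplicity, has a universal bound. Let $D_T$ be the monic polynomial with
these zeros.

Take $P\in\cR$ in \eqref{eq:renewal}. By Cramer's rule, each
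$\Delta(z)c(R;z)$ extends holomorphically to $\{|z|<1/\theta\}$. Then
\eqref{eq:renewal} gives the same for every $P$, with
\[
 |\Delta(z)c(P;z)|\le C_{T,\psi}\,\leb(P)^{-s}\qquad(|z|\le r).
\]
Taking differences of conditional expectations, write
$\varphi=\sum_{l\ge1}\varphi_l$, where $\varphi_l$ is constant on the
elements of $\cP^l$ and $|\varphi_l|\le C_\varphi\lambda^{-l}$. For
$|z|<1$,
\[
 \Delta(z)\sum_{t\ge0}z^t\int_X\varphi\cdot\psi\circ T^t\,d\leb
 =\sum_{l\ge1}\sum_{O\in\cP^l}\varphi_l(O)\,\leb(O)\,\Delta(z)c(O;z).
\]
By H\"older's inequality,
$\sum_{O\in\cP^l}\leb(O)^{1-s}\le K^{sl}\leb(X)^{1-s}$, and
$K^s<\lambda$ by Lemma~\ref{lem:growth}. So the right-hand side converges
uniformly on $\{|z|\le r\}$. Since $D_T/\Delta$ is holomorphic on
$\{|z|<\rho\}$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:lim}}\label{sec:pf4}

\begin{proof}
Every acip of $T\in\cA$ is a convex combination of the measures
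\eqref{eq:spread}. It can therefore be written as
\begin{equation}\label{eq:layers}
 \sum_{t\ge0}\mu^{(t)},\qquad
 \mu^{(t)}=c\,T^t_*\big(\nu|_{\{\tau>t\}}\big),
\end{equation}
where $0<c\le1$ and $\nu$ is an acip of $G$. By Theorem~\ref{thm:GM}(c),
$\mu^{(t)}$ has mass at most $C\kappa^t$. It is a non-negative combination
of at most $NK^t$ measures $\leb_P$, with $P=R_t(x)$ and $R\in\cR$. The
number of facets of such a $P$ is bounded in terms of $t$ and
$(d,k,\lambda)$.

(a) Let $P^i$ be convex polytopes with non-empty interior in the unit ball,
with boundedly many facets. By John's theorem \cite{Joh48},
$P^i=\Psi_i(Q^i)$, where $\Psi_i$ is affine and
$B(0,1)\subset Q^i\subset B(0,d)$. Along a subsequence, $Q^i$ converges to
a polytope $Q$ with non-empty interior, and $\Psi_i$ converges to a
possibly singular affine map $\Psi$. Then $\leb_{P^i}\to\Psi_*\leb_Q$. This
limit is absolutely continuous with respect to $\leb_j$ on $\Psi(Q)$, where
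$j$ is the rank of $\Psi$.

Now decompose each $\mu_i$ as in \eqref{eq:layers}. By a diagonal argument
we may assume that, for every $t$, the $NK^t$ weights and the $NK^t$
uniform measures converge. Since the bound $C\kappa^t$ does not depend on
$i$, we may pass to the limit term by term. This proves (a).

(b) Each $G_*\leb_R$ is a convex combination of the measures $\leb_Y$ with
$Y\in\cY$. So $\nu=G_*\nu$ has density at most $1/\delta$, and the density
$h_t$ of $\mu^{(t)}$ is at most $K^t/\delta$. Thus
$\int h_t^p\,d\leb\le C(K^{p-1}\kappa)^t\delta^{1-p}$. Choose $p>1$ with
$K^{p-1}\kappa<1$ and sum the $L^p$ norms over $t$.
\end{proof}

\section{Supplementary lemmas}\label{sec:supp}

We now prove the Growth Lemma. We use the admissible sets, the information
$I_t$, the sums $\Phi^j_t$ and the normalized coordinates defined in
Section~\ref{sec:convex}.

\begin{lem}[Growth Lemma]\label{lem:growth}
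There are universal constants $n\in\bN$ and $s\in(0,1/2]$, with
$K^s<\lambda$, such that for every $T\in\cA$ and every non-empty open
convex set $P\subset\cl X$,
\begin{align}
 \int_{\{\cP^n(x)\not\subset P\}}
 \Big(\frac{\leb(P)}{\leb(P_n(x))}\Big)^sd\leb_P(x)&\le\frac12,
 \label{eq:growth1}\\
 \int\Big(\frac{\leb(P)}{\leb(P_n(x))}\Big)^sd\leb_P(x)&\le K^{sn}.
 \label{eq:growth2}
\end{align}
\end{lem}

\begin{proof}
Choose $\beta>0$ with $\lambda^{-\beta/2}\le1/4$. Then choose
$0<\ve\le\frac12\log\lambda$ with $\sqrt\ve K^\beta\le1/4$. Take $n$ so
large that Lemma~\ref{lem:boundary} applies with this $\ve$ and $t=n$, and
that $s=\beta/n$ satisfies $s\le1/2$ and $K^s<\lambda$.

Since $\leb(P)/\leb(P_n(x))\le e^{I_n(P,x)}$, inequality
\eqref{eq:growth2} follows from \eqref{eq:moment}. Outside the exceptional
set of Lemma~\ref{lem:boundary}, the integrand in \eqref{eq:growth1} is at
most $\lambda^{-sn/2}\le1/4$. By the Cauchy-Schwarz inequality and
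\eqref{eq:moment}, the exceptional set contributes at most
$\sqrt\ve K^{sn}\le1/4$.
\end{proof}

\begin{rem}
The lemma is false for compositions of different maps of $\cA$. Take
$d=2$, $\lambda<\sqrt2$ and a very small rectangle $P$. At each step, fold
the current rectangle along its vertical midline and expand it by
$\lambda$. No cylinder lies in $P$, and
$\leb(P_n)=(\lambda^2/2)^n\leb(P)<\leb(P)$. So the proof has to use that
the same map is applied at every step. This happens in steps (4) and (5) of
Proposition~\ref{prop:sections}.
\end{rem}

\begin{lem}[Pieces that keep an original edge]\label{lem:boundary}
For every $\ve>0$ there is $t_1=t_1(d,k,\lambda,\ve)$ such that, for all
$T\in\cA$, all non-empty open convex $P\subset\cl X$ and all $t\ge t_1$,
\[
 \leb_P\big\{x:\ \cP^t(x)\not\subset P,\ \
 \leb(P_t(x))<\lambda^te^{-\ve t}\leb(P)\big\}\le\ve.
\]
\end{lem}

\begin{proof}
We may assume $\ve<1$. Let $\delta=\ve/(2d)$. By \eqref{eq:edge},
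$\partial(P,x)\ge\delta$ outside a set of measure $\ve/2$. If
$\cP^t(x)\not\subset P$, then the convex set $\cP^t(x)$ meets $\partial P$.
So $Z_t(P,x)$ has normalized diameter at least $\partial(P,x)$, and
Lemma~\ref{lem:slice} applies.

Apply Proposition~\ref{prop:sections} to the slices $P^{(l)}(x)$, with
$j=d-1$ and with $\delta$ in place of $\ve$. By Fubini's theorem, outside
another set of measure $\ve/2$ we get, for large $t$,
\[
 I_t(P,x)\le\Phi^{d-1}_t(x)+\delta t+C(\delta)
 \le\Phi^d_t(x)-t\log\lambda+\ve t.
\]
Finally, $\log(\leb(P_t(x))/\leb(P))=\Phi^d_t(x)-I_t(P,x)$.
\end{proof}

The following proposition is the heart of the paper. It says that a convex
set of dimension $j$ cannot be cut up faster than the map can expand
$j$-dimensional volume.

\begin{prop}\label{prop:sections}
For every $\ve>0$ and $0\le j\le d$ there is $t_0=t_0(d,k,\lambda,\ve)$
such that, for all $T\in\cA$, all admissible $P$ of dimension $j$ and all
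$t\ge t_0$,
\[
 \leb_P\{x:I_t(P,x)>\Phi^j_t(x)+\ve t\}\le\ve.
\]
\end{prop}

\begin{proof}
We use induction on $j$. For $j=0$ we have $I_t=0$. Let $j\ge1$, assume the
statement for $j-1$, and suppose that it fails for $j$ and some $\ve>0$.
Then there are maps $T_i\in\cA$, admissible sets $P^i$ of dimension $j$ and
times $t_i\to\infty$ such that the set $B_i\subset P^i$ on which
$I_{t_i}>\Phi^j_{t_i}+\ve t_i$ satisfies $\leb_{P^i}(B_i)>\ve$.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \emph{A stationary counterexample.} Give
$\Omega_i=B_i\times\{0,\dots,t_i-1\}$ the normalized product measure
$\bP_i$. It is preserved by $\sigma(y,t)=(y,t+1\bmod t_i)$. Let $F^i$ be a
unit $j$-vector tangent to $P^i$. To $\omega=(y,t)$ we attach
\[
 x=T_i^ty,\quad Q=P^i_t(y),\quad v=\leb_j(Z_t(P^i,y)),\quad
 F=\big(\ext^jDT_i^t(y)\big)F^i.
\]
Then $\leb_j(Q)=v|F|$. Suppose that for each possible $Q$ we are given a
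set $E(Q)\subset Q$. By the Markov property and the bound
$\leb_{P^i}(B_i)>\ve$,
\begin{equation}\label{eq:dom}
 \bP_i\big(x\in E(Q)\big)\le\ve^{-1}\sup_Q\leb_Q(E(Q)).
\end{equation}

Pass to the ultraproduct $(\Omega,\bP,\sigma)$, described in
Section~\ref{sec:ultra}. The map $T$ and the objects $x,Q,v,F$ now have
coefficients in $\hR$. For $u\in\bN$, write $x_u,v_u,F_u$ for their values
at $\sigma^u\omega$. Since $t_i\to\infty$, the reduction mod $t_i$ almost
surely plays no role. So, almost surely, for all $u\in\bN$,
\[
 x_u=T^ux,\qquad F_u=\big(\ext^jDT^u(x)\big)F,\qquad
 I_u(Q,x)=\log(v/v_u).
\]

Put $\iota=\st I_1(Q,x)$ and $\chi=\st\Phi^j_1(x)$, with values in
$[0,\infty]$. By \eqref{eq:add} and the definition of $B_i$, we have
$\int I_1\,d\bP_i\ge\int\Phi^j_1\,d\bP_i+\ve$. By \eqref{eq:moment} and
\eqref{eq:dom}, $\bP_i(I_1>a)\le Ke^{-a}/\ve$, so $I_1$ is uniformly
integrable. Therefore
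\begin{equation}\label{eq:excess}
 \int\chi\,d\bP+\ve\le\int\iota\,d\bP<\infty.
\end{equation}
By Birkhoff's theorem the limits
\[
 \bar\iota=\lim_{u\to\infty}u^{-1}\st I_u(Q,x),\qquad
 \bar\chi=\lim_{u\to\infty}u^{-1}\st\Phi^j_u(x)
\]
exist almost surely, and have the same integrals as $\iota$ and $\chi$. We
will show that $\bar\iota\le\bar\chi$ almost surely, contradicting
\eqref{eq:excess}.

\item \emph{Two cases.} Put $\delta=\st\partial(Q,x)$. By \eqref{eq:edge}
and \eqref{eq:dom}, $\delta>0$ almost surely. Consider the diameter of
$Z_u(Q,x)$ in the normalized coordinates of $Q$. Its standard part is
non-increasing in $u$; call the limit $\delta'$. We treat the events
$\{\delta'>0\}$ and $\{\delta'=0\}$ separately.

\item \emph{If $\delta'>0$, the dimension drops.} On this event
Lemma~\ref{lem:slice} gives a real number $C(\omega)$ such that, for all
$u\in\bN$,
\[
 I_u(Q,x)\le\max_{l\le j}I_u(Q^{(l)}(x),x)+C(\omega).
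\]
Fix $\gamma>0$. By the induction hypothesis, Fubini's theorem and
\eqref{eq:dom}, for every large $u$ the maximum exceeds
$\Phi^{j-1}_u(x)+\gamma u$ with probability at most $j\gamma/\ve$. By
Fatou's lemma, outside a set of probability $j\gamma/\ve$ it is at most
$\Phi^j_u(x)+\gamma u$ for infinitely many $u$. There
$\bar\iota\le\bar\chi+\gamma$. Letting $\gamma\to0$ gives
$\bar\iota\le\bar\chi$ almost surely on $\{\delta'>0\}$.

\item \emph{If $\delta'=0$, the cuts determine the volume.} Fix equations
for the $k$ hyperplanes of each $T_i$ and label its branches by sign
vectors. The coefficients of these equations and branches define finitely
many elements of $\hR$. Let $\bF$ be the field they generate. It is
countable and \emph{does not depend on $\omega$}. Call an affine function
\emph{rational} if its coefficients lie in $\bF$. For $u\in\bN$, the
cylinder $\cP^u(x)$ is given by finitely many inequalities $\xi>0$ with
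$\xi$ rational.

If $\xi$ is not constant on $Q$, write its restriction, in the normalized
coordinates of $Q$, as
\[
 \xi(y)=c_\xi\big(\langle n_\xi,y-x\rangle+r_\xi\big),\qquad
 c_\xi>0,\quad|n_\xi|=1.
\]
For fixed $\xi$, the condition $|r_\xi|\le\gamma$ confines $x$ to a slab of
$\leb_Q$-measure $O(\gamma)$. By \eqref{eq:dom} and the countability of
$\bF$, almost surely $r_\xi$ is not infinitesimal for any such rational
$\xi$.

Suppose $\delta'=0$. Choose $u$ such that the normalized diameter of
$Z_u(Q,x)$ has standard part less than $\delta$. From the inequalities
defining $\cP^u(x)$, discard those that hold on all of $Q$. Each remaining
$\xi$ is positive at $x$ and vanishes somewhere in $Q$. So $0<r_\xi\le2j$,
and hence $r_\xi\asymp1$. The vectors $\st n_\xi$ of the remaining $\xi$
span $\bR^j$. Indeed, if a real unit vector $w$ were orthogonal to all of
them, both points $x\pm\frac\delta2w$ would lie in $Z_u(Q,x)$, contrary to
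the choice of $u$.

Pick $\xi_1,\dots,\xi_j$ among them with the $\st n_{\xi_l}$ linearly
independent. Let $\Xi=d\xi_1\wedge\dots\wedge d\xi_j$, a linear functional
on $j$-vectors with coefficients in $\bF$. The Jacobian of the normalizing
chart of $Q$ is comparable to $\leb_j(Q)=v|F|$. Therefore
\[
 v\,|\Xi(F)|\asymp\big|\det(c_{\xi_l}n_{\xi_l})_{l\le j}\big|
 \asymp\prod_lc_{\xi_l}\asymp\prod_l|\xi_l(x)|.
\]
We have shown that, almost surely on $\{\delta'=0\}$, there are rational
functions $\xi_1,\dots,\xi_j$, non-zero at $x$, such that
\begin{equation}\label{eq:pin}
 \Theta:=\frac{v\,|\Xi(F)|}{\prod_l|\xi_l(x)|}\asymp1.
\end{equation}

\item \emph{Recurrence.} Regard each $\xi_l$ as a linear functional of
$(x,1)$. Divide $\{\delta'=0\}$ (mod $0$) into countably many measurable
sets according to the following data:
\begin{itemize}
\item the first tuple $(\xi_1,\dots,\xi_j)$, in a fixed enumeration, for
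which \eqref{eq:pin} holds;
\item the least integer bounding both $\Theta$ and $1/\Theta$;
\item the colour of $F$ with respect to $\Xi$, and the colours of $(x,1)$
with respect to $\xi_1,\dots,\xi_j$, in the sense of
Lemma~\ref{lem:colour}.
\end{itemize}
By Poincar\'e recurrence, for almost every $\omega\in\{\delta'=0\}$ there
are infinitely many $u$ for which $\sigma^u\omega$ lies in the same set as
$\omega$. Fix such a $u$.

Let $A=DT^u(x)$, and let $g$ be the $(d+1)\times(d+1)$ matrix of the affine
branch of $T^u$ at $x$, so that $g(x,1)=(x_u,1)$. Both matrices have
entries in $\bF$. These entries are finite. Indeed,
$\|A\|\le\|\ext^jA\|\le e^{\Phi^j_u(x)}$, which is almost surely finite by
\eqref{eq:excess}, and the translation part of $g$ is $x_u-Ax$. Moreover
$\|A^{-1}\|\le1$, and the translation part of $g^{-1}$ is $x-A^{-1}x_u$,
so $\|g^{-1}\|\le3$. Thus $g$ and $\ext^jA$ are invertible over the ring
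$\cO$ of finite elements of $\bF$.

Apply Lemma~\ref{lem:colour} to $\ext^jA$ and to $g^{-1}$. With real
constants that depend on $\omega$ but not on $u$, we get
\[
 |\Xi(F_u)|\le C\|\ext^jA\|\,|\Xi(F)|,\qquad
 |\xi_l(x)|\le3C\,|\xi_l(x_u)|.
\]
Together with \eqref{eq:pin} at $\omega$ and at $\sigma^u\omega$, this
gives
\[
 e^{I_u(Q,x)}=\frac v{v_u}
 =\frac{\Theta(\omega)}{\Theta(\sigma^u\omega)}\cdot
 \frac{|\Xi(F_u)|}{|\Xi(F)|}\cdot\prod_l\frac{|\xi_l(x)|}{|\xi_l(x_u)|}
 \le C'e^{\Phi^j_u(x)}.
\]
This holds for infinitely many $u$, so $\bar\iota\le\bar\chi$ almost surely
on $\{\delta'=0\}$ as well.\qedhere
\end{enumerate}
\end{proof}

\section{Toolbox}\label{sec:tools}

\subsection{Convex sets}\label{sec:convex}

\begin{defin}[Admissible set]
A non-empty convex set $P\subset\cl X$ is \emph{admissible} if it is open
in its affine hull and $\leb_P(X_\infty)=1$.
\end{defin}

Every non-empty open convex subset of $\cl X$ is admissible. If $P$ is
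admissible of dimension $j$, then so is $P_t(x)$, and the Markov property
\eqref{eq:markov} holds. For $x\in P\cap X_\infty$ define the
\emph{information}
\[
 I_t(P,x)=\log\frac{\leb_j(P)}{\leb_j(Z_t(P,x))}\ge0.
\]
Injective affine maps preserve ratios of volumes within an affine subspace.
Hence
\begin{equation}\label{eq:add}
 I_{t+u}(P,x)=I_t(P,x)+I_u(P_t(x),T^tx).
\end{equation}
There are at most $K^t$ sets $Z=Z_t(P,x)$, so H\"older's inequality gives
\begin{equation}\label{eq:moment}
 \int e^{aI_t(P,x)}\,d\leb_P(x)=\sum_Z\leb_P(Z)^{1-a}\le K^{at}
 \qquad(0\le a\le1).
\end{equation}
Put $\Phi^j_t(x)=\sum_{u<t}\log\|\ext^jDT(T^ux)\|$, and $\Phi^0_t=0$. The
norm of $\ext^jA$ is the product of the $j$ largest singular values of $A$.
So (H2) gives
\[
 \Phi^j_t\ge\Phi^{j-1}_t+t\log\lambda,\qquad\Phi^d_t=\log|\det DT^t|.
\]

By John's theorem \cite{Joh48}, the affine hull of an admissible set $P$ of
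dimension $j\ge1$ has affine coordinates in which
$B(0,1)\subset P\subset B(0,j)$. We fix such \emph{normalized coordinates}
for each $P$. Let $\partial(P,x)$ be the distance, in these coordinates,
from $x$ to the relative boundary of $P$. It is at least $\delta$ on
$(1-\delta)P$, so
\begin{equation}\label{eq:edge}
 \leb_P\{x:\partial(P,x)<\delta\}\le j\delta.
\end{equation}
For $1\le l\le j$, the \emph{slice} $P^{(l)}(x)$ is the set of points of
$P$ whose $l$-th coordinate equals that of $x$. By Fubini's theorem, for
$\leb_P$-a.e.\ $x$ it is admissible of dimension $j-1$, and given the
slice, $x$ is uniformly distributed on it.

\begin{lem}[Slicing]\label{lem:slice}
For $\delta\in(0,1)$ there is $C(\delta)$, depending only on $\delta$ and
$d$, with the following property. If $\partial(P,x)\ge\delta$ and
$Z_t(P,x)$ has diameter at least $\delta$ in the normalized coordinates of
$P$, then
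\[
 I_t(P,x)\le\max_{l\le j}I_t(P^{(l)}(x),x)+C(\delta).
\]
\end{lem}

\begin{proof}
Work in normalized coordinates and write $Z=Z_t(P,x)$. There is $z\in Z$
with $|z-x|\ge\delta/3$. So for some $l$ the $l$-th coordinates of $z$ and
$x$ differ by at least $\delta/(3\sqrt j)$. Let $S=P^{(l)}(x)$. The set $Z$
contains the cone with apex $z$ and base $Z\cap S=Z_t(S,x)$. Hence
\[
 \leb_j(Z)\ge\frac{\delta}{3j^{3/2}}\,\leb_{j-1}(Z_t(S,x)).
\]
Moreover $P\subset B(0,j)$, and $S$ contains a $(j-1)$-dimensional ball of
radius $\delta$. So $\leb_j(P)/\leb_{j-1}(S)$ is bounded in terms of
$\delta$ and $d$. The lemma follows.
\end{proof}

\subsection{Ultraproducts}\label{sec:ultra}

Fix a non-principal ultrafilter on $\bN$. Limits in $i$ are taken along it.
The ordered field $\hR$ consists of real sequences, two of which are
identified if they agree on a set in the ultrafilter. An element is
\emph{finite} if its absolute value is bounded by a real number. Its limit
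$\st a\in[-\infty,\infty]$ is its \emph{standard part}, and $a$ is
\emph{infinitesimal} if $\st a=0$. For $b\neq0$ we write $a\lesssim b$ if
$a/b$ is finite, $a\ll b$ if $a/b$ is infinitesimal, and $a\asymp b$ if
$a/b$ is finite and not infinitesimal. These relations ignore signs.

We use the following form of Loeb's construction \cite{Loe75}. Let
$(\Omega_i,\bP_i)$ be probability spaces with ultraproduct $\Omega$. On the
$\sigma$-algebra generated by ultraproducts of measurable sets
$E_i\subset\Omega_i$ there is a probability $\bP$ that gives each such
ultraproduct the measure $\lim_i\bP_i(E_i)$. Measure-preserving maps of the
$\Omega_i$ induce a measure-preserving map of $\Omega$. Measurable
functions $f_i\ge0$ induce a function $f:\Omega\to\hR$ with $\st f$
measurable and
\[
 \int\st f\,d\bP\le\lim_i\int f_i\,d\bP_i.
\]
Equality holds if the $f_i$ are uniformly integrable. The theorems of
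Birkhoff and Poincar\'e hold on any probability space, so they apply to
$(\Omega,\bP)$.

\subsection{A colouring lemma}

Let $\bF\subset\hR$ be a countable subfield. Its finite elements form a
ring $\cO$, whose unique maximal ideal $\fm$ consists of the infinitesimal
elements. For $a,b\in\cO$ with $b\ne0$, we have $a\in b\cO$ if and only if
$a\lesssim b$. In particular the ideals of $\cO$ are totally ordered. We
regard elements of $\bF^D$ as linear functionals on $\hR^D$.

A matrix $g$ of bounded norm can increase $|\xi(f)|$ by an arbitrarily
large factor, since $f$ may be extremely close to the kernel of $\xi$. The
next lemma says that countably much information about $f$ is enough to rule
this out.

\begin{lem}[Colouring Lemma]\label{lem:colour}
Let $\xi\in\bF^D$. The set $\{f\in\hR^D:\xi(f)\ne0\}$ can be divided into
countably many \emph{colours}, each with a real constant $C$, so that if
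$g\in\GL_D(\cO)$ and $f$ and $gf$ have the same colour, then
\[
 |\xi(gf)|\le C\|g\|\,|\xi(f)|.
\]
Each colour belongs to the $\sigma$-algebra generated by the sets
$\{f:|\eta(f)|\le c|\eta'(f)|\}$, with $\eta,\eta'\in\bF^D$ and $c\in\bR$.
\end{lem}

\begin{proof}
After scaling we may assume $\xi\in\cO^D$. Call $e\in\cO^D$
\emph{extremal for $f$} if $e(f)\ne0$ and no $\eta\in\fm^D$ satisfies
$\eta(f)\asymp e(f)$.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \emph{There are $a\in\cO$ and an extremal $e$ with
$\xi(f)\asymp a\,e(f)$.}

Let $M$ be the quotient of $\cO^D$ by the submodule
$\{\eta:\eta(f)\ll\xi(f)\}$. Call $\eta\in\cO^D$ a \emph{candidate} if
$\eta(f)\asymp\xi(f)$; for example, $\xi$ is one. The class $[\eta]\in M$
of a candidate is non-zero and is annihilated by $\fm$. Let $a_\eta$ be a
height of $[\eta]$, as in Lemma~\ref{lem:height}.

Candidates $\eta_1,\dots,\eta_r$ with
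$a_{\eta_r}\ll\dots\ll a_{\eta_1}$ are linearly independent over $\bF$.
Otherwise there is a relation $\sum c_l\eta_l=0$ with all $c_l\in\cO$ and
some $c_l$ a unit. Let $l$ be the first index with $c_l$ a unit. The
earlier terms vanish in $M$. So $[\eta_l]\in a_{\eta_{l+1}}M$ if $l<r$, and
$[\eta_l]=0$ if $l=r$. Both are impossible.

Hence the heights of candidates fall into at most $D$ classes under
$\asymp$. Choose a candidate $\eta$ whose height $a$ is in the smallest
class, and write $[\eta]=a[e]$ with $e\in\cO^D$. Then
$a\,e(f)\asymp\xi(f)$. Suppose that $\eta'\in\fm^D$ and
$\eta'(f)\asymp e(f)$. Write $\eta'=b\eta''$ with $b\in\fm$ and
$\eta''\in\cO^D$. Then $a\eta'$ is a candidate whose class lies in $abM$,
which contradicts the choice of $a$. So $e$ is extremal.

\item \emph{The values $e(f)$, for $e$ extremal, fall into at most $D$
classes under $\asymp$. The list of classes is the same for $f$ and $gf$.}

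Suppose that $e_1,\dots,e_r$ are extremal, with values in distinct classes,
and satisfy a non-trivial linear relation over $\bF$. Evaluate it at $f$.
The two largest terms must be comparable. So $e_l(f)\asymp b\,e_{l'}(f)$
for some $l\ne l'$ and $b\in\cO$. If $b$ is a unit, the two classes agree.
If $b\in\fm$, then $e_l$ is not extremal. Hence there is no relation, and
$r\le D$.

The map $\eta\mapsto\eta\circ g$ is a bijection of $\cO^D$ and of $\fm^D$.
So $e$ is extremal for $gf$ if and only if $e\circ g$ is extremal for $f$.
This proves the second claim.

\item \emph{If $e$ is extremal for $f$, there is a real constant $C$ with}
\begin{equation}\label{eq:residue}
 \big|\st\big(\eta(f)/e(f)\big)\big|\le C\,|\st\eta|\qquad
 \text{for all $\eta\in\cO^D$ with $\eta(f)\lesssim e(f)$.}
\end{equation}

Such $\eta$ form an $\cO$-module $U$. By extremality, the map
$\eta\mapsto\st(\eta(f)/e(f))$ vanishes on $U\cap\fm^D$. So it is a
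function of $\st\eta$ alone, and it is linear over the field
$\Bbbk=\st\cO\subset\bR$. Vectors of $\Bbbk^D$ that are independent over
$\Bbbk$ are independent over $\bR$. The function therefore extends to a
real linear functional on $\bR^D$, which gives \eqref{eq:residue}.

\item \emph{The colours.} Enumerate $\cO\times\cO^D$. The colour of $f$
records the first pair $(a,e)$ as in (1), the position of the class of
$e(f)$ in the ordered list of (2), and the least integer $C$ for which
\eqref{eq:residue} holds and $C^{-1}\le|\xi(f)|/|a\,e(f)|\le C$. All
quantifiers in these conditions range over countable sets, so the colours
are measurable as stated.

Suppose that $f$ and $gf$ have the same colour. By (2),
$e(gf)\asymp e(f)$. So \eqref{eq:residue} applies to $\eta=e\circ g$. As
$\|g\|$ is not infinitesimal, it gives $|e(gf)|\le C'\|g\|\,|e(f)|$ with
$C'$ depending only on the colour. Therefore
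$|\xi(gf)|\le C^2C'\|g\|\,|\xi(f)|$.\qedhere
\end{enumerate}
\end{proof}

It remains to prove the algebraic fact used in step (1). It follows from
the existence of pure composition series in finitely generated modules over
valuation rings (see \cite{FS01}). We include the short argument.

\begin{lem}[Heights]\label{lem:height}
Let $M$ be a finitely generated $\cO$-module and $0\ne c\in M$. There is
$a\in\cO$, called a \emph{height} of $c$, such that $c\in aM$, and
$a\lesssim a'$ whenever $c\in a'M$.
\end{lem}

\begin{proof}
We use induction on the number of generators $e_1,\dots,e_r$. For some $l$,
every element of $e_l+\fm M$ has annihilator equal to $\Ann M$. Otherwise,
choose $e_l'\in e_l+\fm M$ with a strictly larger annihilator for each $l$.
By Nakayama's lemma the $e_l'$ generate $M$. Since ideals are totally
ordered, $\Ann M$ is then the smallest of the $\Ann e_l'$, a contradiction.
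Put $e=e_l$ for such an $l$.

Suppose first that $c=be$. If $c=a'y$ and $a'=bt$ with $t\in\fm$, then
$b(e-ty)=0$. So $b\in\Ann M$ and $c=0$, which is false. Hence $b$ is a
height of $c$.

Now suppose $c\notin\cO e$. By induction the image of $c$ in $M/\cO e$ has
a height $a$. Write $c=ay+c_1$ with $c_1\in\cO e$, and note that
$a\lesssim a'$ whenever $c\in a'M$. If $c_1\in aM$, then $a$ is a height of
$c$. Otherwise $c_1\ne0$ has a height $b$ by the first case, and $a\ll b$,
so $c\in bM$. If $c\in a'M$, then $ay\in a'M$, hence $c_1\in a'M$ and
$b\lesssim a'$. So $b$ is a height of $c$.
\end{proof}

\end{document}
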